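# One Bit of Communication: an Exact Protocol for More Two-qubit States and a Violation with Two Qutrits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local Hidden Variables (LHVs) assisted by one bit of communication reproduce all projective measurements on a Bell pair. Sidajaya, Lim, Yu and Scarani gave numerical evidence that the same holds for every state $\cos\alpha|00\rangle+\sin\alpha|11\rangle$, and searched for quantum behaviours that need more than one bit. We obtain exact results on both questions. First, we prove that one bit suffices for $\alpha\le 30^\circ$, where the best earlier protocol reached about $24^\circ$. We also prove that for $43.6^\circ\le\alpha<45^\circ$ no protocol of the Toner–Bacon type is exact, whatever the distribution of the LHVs. Second, we construct a finite three-outcome Bell scenario in which projective measurements on two qutrits beat one bit. Earlier violations used local dimension four or more.

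## 1 Introduction

By Bell's theorem, shared classical randomness cannot account for all measurements on entangled states [1]. One way to quantify the shortfall is to let Alice send Bob a classical message and ask how long it must be. We consider a message of one bit, and call this model LHV+1.

Toner and Bacon showed that LHV+1 reproduces all projective measurements on a maximally entangled pair of qubits [2]. Degorre, Laplante and Roland recast their protocol as a choice between two shared vectors [3]. Renner and Quintino carried this idea over to partially entangled states [4]. They proved that a trit always suffices, and that a bit suffices when $\cos^2\alpha\gtrsim0.835$. They suggested that correlating the two shared vectors might cover the remaining states. Sidajaya, Lim, Yu and Scarani then trained neural networks that approximate those states closely, and conjectured that an exact protocol exists [5]. To our knowledge, the range of [4] has not been extended since.

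Ref. [5] also looked for a finite quantum behaviour outside LHV+1. Vértesi and Bene had an example with two ququarts and infinitely many measurements [6]. Finite examples were later found by Márton et al. [7], and by Sidajaya and Scarani in local dimension five [8]. Recently, de Gois, Santos and Vieira proved that no finite message simulates two ququarts, whereas 357 bits simulate two qutrits [9]. We know of no earlier proof that two qutrits need more than one bit. Transmitting a qutrit requires at least five messages [10, 11], but such bounds do not carry over directly to Bell scenarios.

The paper has two parts. In Section 2 we give an exact protocol for $\cos^2\alpha\ge3/4$, and show that the route suggested in [4] cannot reach all states. In Section 3 we beat one bit with two qutrits, and give a much smaller example with two ququarts. We do not settle the conjecture of [5] for $30^\circ<\alpha<45^\circ$.

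## 2 Simulating Two-qubit Entangled States

### 2.1 Hemisphere protocols

Up to local unitaries, the state is $|\psi(\alpha)\rangle=\cos\alpha|00\rangle+\sin\alpha|11\rangle$ with $\alpha\in[0,\pi/4]$. Put $r=\cos2\alpha$ and $s=\sin2\alpha$. For measurement directions $\vec a,\vec b\in S^2$ and outputs $A,B=\pm1$, the behaviour is

$$P(A,B\mid\vec a,\vec b)=\tfrac12\big(|\vec u_A|+B\,\vec u_A\cdot\vec b\big),\tag{1}$$

where

$$\vec u_A=\tfrac12(r\vec z+A\vec w),\qquad \vec w=(sa_x,-sa_y,a_z).$$

As $\vec a$ varies, $\vec w$ takes every direction, and $s\le|\vec w|\le1$.

For $\vec\lambda\in S^2$ we write $t=\lambda_z$. Densities refer to the measure $d\omega=d\vec\lambda/2\pi$, under which any component of $\vec\lambda$ has Lebesgue measure on $[-1,1]$. We write $f(S)=\int_Sf\,d\omega$ and $x_+=\max(x,0)$.

We call a protocol a *hemisphere protocol* if the LHV specifies two unit vectors $\vec\lambda_1,\vec\lambda_2$, Alice sends $c\in\{1,2\}$, and Bob outputs $B=\operatorname{sgn}(\vec b\cdot\vec\lambda_c)$. The joint distribution of the vectors and Alice's strategy are arbitrary. The one-bit protocols of [2–4] are all of this kind.

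We use the reduction of [4], which rests on the Kochen–Specker identities [12]

$$\int2(\vec u\cdot\vec\lambda)_+\,d\omega=|\vec u|,\qquad\int2(\vec u\cdot\vec\lambda)_+\operatorname{sgn}(\vec b\cdot\vec\lambda)\,d\omega=\vec u\cdot\vec b .$$

Suppose Alice can choose $c$ so that $\vec\lambda_c$ has density

$$\rho_{\vec a}(\vec\lambda)=\sum_A2(\vec u_A\cdot\vec\lambda)_+=rt+\max\big(r|t|,\,|\vec w\cdot\vec\lambda|\big).\tag{2}$$

If she outputs $A$ with probability $2(\vec u_A\cdot\vec\lambda_c)_+/\rho_{\vec a}(\vec\lambda_c)$, the identities give (1).

To decide whether she can make this choice, we use a continuous form of Hall's marriage theorem [13]. A proof is included in Appendix A.

**Lemma 1.** *Let $f_1,f_2,\rho$ be bounded probability densities, and let $\vec\lambda_1\sim f_1$ and $\vec\lambda_2\sim f_2$ be independent. Suppose that*

$$\rho(S)\ge f_1(S)f_2(S)\quad\text{for all measurable }S.\tag{3}$$

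*Then there is a randomised choice of $c$, depending on $(\vec\lambda_1,\vec\lambda_2)$, for which $\vec\lambda_c\sim\rho$.*

### 2.2 An exact protocol for $\alpha\le\pi/6$

The product state needs no communication, so let $0<\alpha\le\pi/6$, that is, $1/2\le r<1$. Define

$$k=1-r,\qquad q=\frac sk=\cot\alpha\ge\sqrt3,\qquad N=\frac{ks}{s-k}.$$

> **Partially entangled state protocol.**
>
> 1. The parties share independent vectors $\vec\lambda_1\sim f_1$ and $\vec\lambda_2\sim f_2$, where
> $$f_1=2t_+,\qquad f_2=\kappa+\begin{cases}(s-Nt)_+,&t\ge0,\\ s-(s-k)|t|,&t<0,\end{cases}$$
> and the constant $\kappa\ge0$ normalises $f_2$.
> 2. Alice chooses $c$ by Lemma 1 so that $\vec\lambda_c\sim\rho_{\vec a}$, and sends it to Bob.
> 3. Alice outputs $A$ with probability $2(\vec u_A\cdot\vec\lambda_c)_+/\rho_{\vec a}(\vec\lambda_c)$.
> 4. Bob outputs $B=\operatorname{sgn}(\vec b\cdot\vec\lambda_c)$.

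The constant $\kappa$ exists. Indeed $s^2=k(1+r)$, so the piecewise part of $f_2$ has integral at most

$$\frac{s+k}2+\frac{s^2}{2N}=\frac{s+k}2+\frac{1+r-s}2=1 .$$

**Theorem 1.** *For $\alpha\le\pi/6$, all projective measurements on $|\psi(\alpha)\rangle$ can be simulated exactly in LHV+1.*

*Proof.* We must verify (3) for $\rho=\rho_{\vec a}$. Since $\rho_{-\vec a}=\rho_{\vec a}$, we assume $a_z\ge0$. Fix $S$ and put $m_i=f_i(S)$. By (2), $\rho\ge rf_1$, so (3) holds when $m_2\le r$.

Otherwise, write $m_2=1-\delta$ with $0\le\delta<k$, and define

$$\beta=1-\delta/s,\qquad g=\beta s=s-\delta>0,\qquad\phi=m_2f_1+\beta f_2 .$$

We claim that

$$\int(\rho-\phi)_+\,d\omega\le\frac{\delta^2}s.\tag{4}$$

This implies (3), because $\delta^2/s=(1-\beta)\delta$ and hence

$$\rho(S^c)\le\phi(S^c)+(1-\beta)\delta=m_2(1-m_1)+\beta\delta+(1-\beta)\delta=1-m_1m_2 .$$

We prove (4) in three steps.

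*First, we bound $\phi$ from below.* Let $h=\phi-rt$. Since $m_2>r$, we have $h\ge r|t|$, and so

$$(\rho-\phi)_+=(|\vec w\cdot\vec\lambda|-h)_+ .$$

For $t<0$, the definition of $f_2$ gives $h\ge g+d_-|t|$, where

$$d_-=r-\beta(s-k)\in[1-s,\,r].$$

For $t\ge0$, it gives $h\ge g+(2m_2-r-\beta N)t$. This slope is affine in $\delta$. At $\delta=k$ it equals $2r-1$. At $\delta=0$ it equals $1+k-N$, which is at least $1-s$: the inequality $N\le s+k$ is equivalent to $q\le q^2-1$, and this holds for $q\ge\sqrt3$. The slope is therefore at least

$$d_+=\Big(1-\frac\delta k\Big)(1-s)+\frac\delta k(2r-1).$$

Both $d_+$ and $d_-$ lie in $[0,1]$, since $r\ge1/2$. Substitution gives

$$1-d_+=g+(3-q)\delta,\qquad 1-d_-=g+\delta/q.\tag{5}$$

*Second, we compare with two spherical caps.* Because $d_\pm\ge0$ and $0\le a_z\le1$, both bounds $h\ge g\pm d_\pm a_zt$ hold on the whole sphere. With $\vec v_\pm=\vec w-d_\pm a_z\vec z$, it follows that

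$$(|\vec w\cdot\vec\lambda|-h)_+\le(\vec v_+\cdot\vec\lambda-g)_++(-\vec v_-\cdot\vec\lambda-g)_+ .$$

For any $\vec v$, direct integration gives

$$\int(\vec v\cdot\vec\lambda-g)_+\,d\omega=H\big((|\vec v|-g)_+^2\big),\qquad H(y)=\frac y{2(g+\sqrt y)} .$$

The left side of (4) is thus at most $H(y_1)+H(y_2)$, where $y_1=(|\vec v_+|-g)_+^2$ and $y_2=(|\vec v_-|-g)_+^2$.

*Third, we remove the dependence on $\vec a$.* We have

$$|\vec v_\pm|^2=(1-a_z^2)\,s^2+a_z^2\,(1-d_\pm)^2 .$$

The function $X\mapsto(\sqrt X-g)_+^2$ is convex, since its derivative $(1-g/\sqrt X)_+$ is nondecreasing. Using $s-g=\delta$ and (5),

$$y_1+y_2\le(1-a_z^2)\,2\delta^2+a_z^2\big[(3-q)_+^2+q^{-2}\big]\delta^2\le2\delta^2 .$$

The last step holds because the bracket is at most $(3-\sqrt3)^2+\frac13<1.95$. Finally,

$$H'(y)=\frac1{4(g+\sqrt y)}+\frac g{4(g+\sqrt y)^2}$$

is positive and decreasing, so $H$ is increasing and concave. Hence $H(y_1)+H(y_2)\le2H(\delta^2)=\delta^2/s$. ∎

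The LHVs and both outputs are explicit, while Alice's message is obtained by an existence argument. The new range contains $\alpha=5\pi/32$, one of the states approximated in [5].

The theorem extends to mixed states. A two-qubit state is a mixture of pure states with the same concurrence as itself [14], and $|\psi(\alpha)\rangle$ has concurrence $\sin2\alpha$. One bit therefore simulates projective measurements on every two-qubit state of concurrence at most $\sqrt3/2$.

### 2.3 Nearly maximally entangled states

Hemisphere protocols now cover $\alpha\le\pi/6$ and $\alpha=\pi/4$. One might expect a better choice of the two vectors to fill the gap. It cannot.

**Theorem 2.** *If $0<\cos2\alpha\le1/20$, no hemisphere protocol simulates $|\psi(\alpha)\rangle$ exactly.*

The idea is that a vector just north of the equator almost always has a partner in the south. The measurement $\vec a=\vec z$ forces this partner away from the equator, while the other measurements force it towards the equator.

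*Proof.* Suppose an exact protocol exists. Then $\vec\lambda_c$ must have density $\rho_{\vec a}$ (Appendix B). Let $M(S)=\Pr(\vec\lambda_1\in S)+\Pr(\vec\lambda_2\in S)$. For all $S$ and $\vec a$,

$$\Pr(\vec\lambda_1\in S\text{ and }\vec\lambda_2\in S)\le\rho_{\vec a}(S)\le M(S).\tag{6}$$

Fix a countable dense set of inputs $\vec a$. The supremum of $\rho_{\vec a}$ over this set is at least $s+rt$, so (6) gives

$$M(S)\ge\int_S(s+rt)\,d\omega.\tag{7}$$

*First, nearly every round has exactly one southern vector,* meaning one with $t<0$. The density $\rho_{\vec a}$ vanishes on $\{t<0,\ |\vec w\cdot\vec\lambda|<r|t|\}$. Since $r>0$, any two southern vectors lie in this set for some input of the countable family: take $\vec w$ almost orthogonal to both. By (6), the two vectors are almost surely not both southern. By (7), $M(\{t<0\})\ge s-r/2$. The probability that neither is southern is therefore at most

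$$\eta=1-s+r/2 .$$

Let $\epsilon=1/10$ and $T=\{0<t\le\epsilon\}$. Let $E$ be the event that one vector lies in $T$ and the other is southern. On $E$, call them $\vec\lambda$ and $\vec\lambda'$, with heights $t>0$ and $-t'<0$.

*Second, $t'$ is not too small.* Let $p_0$ be the probability that both vectors lie in $T$. Counting the vectors in $T$ and using (7),

$$s\epsilon+\tfrac r2\epsilon^2\le M(T)\le\Pr(E)+\eta+p_0 .$$

For $\vec a=\vec z$ we have $\rho_{\vec a}=|t|+rt$. Applying (6) to $T\cup\{-\tau\le t<0\}$ gives

$$p_0+\Pr(E,\ t'\le\tau)\le\tfrac{1+r}2\epsilon^2+\tfrac12\tau^2 .$$

Subtracting, we get $\Pr(E,\ t'>\tau)\ge K-\tau^2/2$, where $K=s\epsilon-\epsilon^2/2-\eta$. For $r\le1/20$ we have $s>0.9987$ and $K>0.068$. Integration over $0\le\tau\le\sqrt{2K}$ gives

$$\mathbb E[t'\,\mathbf 1_E]\ge\tfrac13(2K)^{3/2}>0.0167.\tag{8}$$

*Third, $t'$ is small.* Given a unit vector $\vec n$, choose $\vec a$ with $\vec w$ parallel to $\vec n$. Since $|\vec w|\le1$, we have $\rho_{\vec a}=2rt_+$ on the set $L_{\vec n}=\{|\vec n\cdot\vec\lambda|\le r|t|\}$. If $E$ occurs and both vectors lie in $L_{\vec n}$, Alice almost surely selects the northern one, because $\rho_{\vec a}$ vanishes on the southern part of $L_{\vec n}$. Integrating $1/t$ over $T\cap L_{\vec n}$ against the law of $\vec\lambda_c$ gives

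$$\mathbb E\big[t^{-1}\,\mathbf 1_E\,\mathbf 1\{\vec\lambda,\vec\lambda'\in L_{\vec n}\}\big]\le2r\,\omega(T\cap L_{\vec n}).$$

Now average over uniformly distributed $\vec n$. The right side becomes $2r\int_0^\epsilon rt\,dt=r^2\epsilon^2$. On the left, both vectors lie in $L_{\vec n}$ with probability at least $\frac2\pi r^2tt'$ (Appendix C). Dividing by $r^2>0$,

$$\mathbb E[t'\,\mathbf 1_E]\le\tfrac\pi2\epsilon^2<0.0158 .$$

This contradicts (8). ∎

Theorem 2 allows any correlation between the two vectors, so it rules out the completion proposed in [4]. In this range, it also rules out the semianalytical model of [5] whenever the offsets in Bob's sign functions are zero. It does not exclude general LHV+1 protocols.

## 3 Bell violations of the one-bit polytope in low dimensions

### 3.1 The polytope

We label scenarios by the numbers of inputs and outputs, $(|\mathcal X|,|\mathcal Y|,|\mathcal A|,|\mathcal B|)$. In a finite scenario, the LHV+1 behaviours form a polytope $\mathcal C$. At each vertex, Alice's input determines her output and her message, and Bob's output is a function of his input and the message. A linear inequality holds on $\mathcal C$ if it holds for these deterministic strategies. No restriction is placed on Bob in this section.

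### 3.2 Two qutrits

Call three states of $\mathbb C^3$ *excludable* if there is an orthonormal basis each of whose vectors is orthogonal to one of them. By the criterion of Caves, Fuchs and Schack [15], this is the case whenever their squared overlaps satisfy

$$x_1+x_2+x_3+2\sqrt{x_1x_2x_3}\le1.\tag{9}$$

State exclusion has been used before to bound communication in prepare-and-measure scenarios [10] and to rule out local models [16]. We combine it with a topological argument that deals with Alice's freedom to choose her output.

Let $\zeta=e^{2\pi i/3}$. The vectors $(0,1,-\zeta^j)/\sqrt2$, for $j=0,1,2$, and their cyclic shifts are nine states with pairwise squared overlap $1/4$. Take any seven, $e_1,\dots,e_7$. By (9), any three of them are excludable.

Let $V$ be the set of 198 integer points on the octahedron $|n_1|+|n_2|+|n_3|=7$. They are the vertices of the antipodally symmetric triangulation that cuts each face into 49 equilateral triangles. Fix a Bloch sphere for each plane $e_j^\perp$. For $n\in V$, let $u_j(n)\in e_j^\perp$ be the state with Bloch vector $\hat n=n/|n|$.

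> **Two-qutrit scenario.**
>
> 1. Alice's inputs are the $7\times99=693$ bases $\{e_j,u_j(n),u_j(-n)\}$.
> 2. Bob has one input for each triple of Alice's vectors that satisfies (9), namely a basis that excludes the triple.
> 3. Each party outputs one vector of their basis. The Bell expression is
> $$I=\sum_{X,Y}\ \sum_{A\perp B}P(A,B\mid X,Y).$$

**Theorem 3.** *Every behaviour in $\mathcal C$ has $I\ge1$. Projective measurements on two maximally entangled qutrits give $I=0$.*

*Proof.* On the state $(|00\rangle+|11\rangle+|22\rangle)/\sqrt3$, let Bob measure his basis and Alice the complex conjugate of hers. Then $P(A,B\mid X,Y)=|\langle A|B\rangle|^2/3$, so $I=0$.

For a deterministic one-bit strategy, $I$ is a nonnegative integer. Suppose that it is zero. For $c=1,2$, let $C_c$ be the set of states that Alice outputs on inputs for which she sends $c$.

Neither set contains a triple satisfying (9). Otherwise, give Bob the basis that excludes this triple. His answer to the message $c$ is orthogonal to one of the three states, and the corresponding input of Alice contributes 1 to $I$. In particular, each $C_c$ contains at most two of the $e_j$. So Alice never outputs at least three of them.

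Fix one such $e_j$. On the input $\{e_j,u_j(n),u_j(-n)\}$, Alice sends some message $c$. Label the vertex $n$ by $+c$ if she outputs $u_j(n)$, and by $-c$ if she outputs $u_j(-n)$. Antipodal vertices receive opposite labels from $\{\pm1,\pm2\}$. By Tucker's lemma [17], some edge $nn'$ has labels $+c$ and $-c$. Indeed, without such an edge the labelling would extend to a continuous odd map from the sphere to the boundary of a square, contrary to the Borsuk–Ulam theorem.

Thus $C_c$ contains $u_j(n)$ and $u_j(-n')$. Edges have length $\sqrt2$ and vertices have $|n|^2\ge17$, so

$$|\langle u_j(n)|u_j(-n')\rangle|^2=\frac{|\hat n-\hat n'|^2}4\le\frac{|n-n'|^2}{4|n||n'|}\le\frac1{34}=:\gamma^2 .$$

We obtain such a nearly orthogonal pair in three different planes, and two of the pairs have the same $c$. Call them $u,u'\in e_i^\perp$ and $v,v'\in e_j^\perp$. With $\Pi_i$ the projector on $e_i^\perp$,

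$$|u\rangle\langle u|+|u'\rangle\langle u'|\le(1+\gamma)\Pi_i,\qquad|v\rangle\langle v|+|v'\rangle\langle v'|\ge(1-\gamma)\Pi_j .$$

Since $\langle e_i|\Pi_j|e_i\rangle=3/4$, one of $v,v'$, say $v$, has $|\langle e_i|v\rangle|^2\ge\frac38(1-\gamma)$. The triple $u,u',v$ therefore has

$$x_1=|\langle u|u'\rangle|^2\le\gamma^2,\qquad x_2+x_3\le(1+\gamma)\,\frac{5+3\gamma}8 .$$

Using $2\sqrt{x_2x_3}\le x_2+x_3$, the left side of (9) is at most

$$\gamma^2+(1+\gamma)^2\,\frac{5+3\gamma}8<0.98 .$$

So $C_c$ contains a triple satisfying (9), a contradiction. ∎

If the conjecture of [5] is true, three is the smallest local dimension in which projective measurements beat one bit. Our scenario is large, however. Even the triples that the proof can call on give Bob several million inputs.

### 3.3 A small example with two ququarts

One dimension higher, the scenario $(15,15,4,4)$ is enough. We use the well-known extension of the Mermin–Peres square [18] to all two-qubit Pauli observables [19]. Write $\sigma_0,\sigma_1,\sigma_2$ for $\sigma_x,\sigma_y,\sigma_z$, with indices modulo 3. There are fifteen commuting triples, or *contexts*:

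$$R_i=\{\sigma_m\otimes\sigma_n:n-m=i\},\qquad D_j=\{\sigma_m\otimes\sigma_n:n+m=j\},$$

$$F_{ij}=\{\sigma_m\otimes\mathbb 1,\ \mathbb 1\otimes\sigma_n,\ \sigma_m\otimes\sigma_n\}\quad\text{with } n-m=i,\ n+m=j .$$

The product of each context is $\pm\mathbb 1$.

Identify the contexts with the edges of the complete graph on $\{0,1,2,0',1',2'\}$. The context $R_i$ is the side of the triangle $012$ opposite $i$, the context $D_j$ is the side of $0'1'2'$ opposite $j'$, and $F_{ij}$ is the edge $ij'$. Two different contexts share an observable exactly when their edges are disjoint.

> **Two-ququart scenario.** Each party receives a context and assigns signs to its three observables, with the product that the operators have. The Bell expression $J$ sums, over the 90 ordered pairs of disjoint edges, the probability that the parties agree on the shared observable.

**Theorem 4.** *Every behaviour in $\mathcal C$ has $J\le89$. Pauli measurements on two Bell pairs give $J=90$.*

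*Proof.* The parties always agree if Bob measures the transposes of his observables on the maximally entangled state.

In a deterministic one-bit strategy, Alice's message colours the fifteen edges with two colours. Every such colouring of the complete graph on six vertices contains a monochromatic triangle. Its three contexts are the rows of a $3\times3$ array of observables, whose columns are the contexts of the complementary triangle.

An observable outside a context commutes with exactly one of its members. Entries in different rows and different columns therefore anticommute. Passing from the row-by-row product of the array to the column-by-column product exchanges nine such pairs, so the two products have opposite signs.

Bob receives the same message for all three rows, so he fills the columns in one fixed way. If the parties agreed on all nine entries, the product of those signs would be both $+1$ and $-1$. ∎

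## 4 Conclusion

We have extended the exact one-bit simulation of two-qubit states from $\alpha\lesssim24^\circ$ to $\alpha\le30^\circ$. We have also shown that two qutrits beat one bit in a finite scenario with three outcomes.

The conjecture of [5] remains open for $30^\circ<\alpha<45^\circ$. By Theorem 2, a proof of it must let Bob answer with something other than hemispheres near maximal entanglement. It also remains to find where hemisphere protocols stop working, and how few inputs a qutrit violation needs.

## Appendix A: Proof of Lemma 1

A rule for Alice is a measurable function $Q(\vec\lambda_1,\vec\lambda_2)\in[0,1]$, the probability that $c=1$. These functions form a convex, weakly compact subset of $L^2(\omega\otimes\omega)$. The density of $\vec\lambda_c$ is a continuous affine function of $Q$. The achievable densities therefore form a closed convex subset of $L^2(\omega)$.

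If $\rho$ were not achievable, some $\varphi\in L^2(\omega)$ would separate it from this set. One available rule selects the vector with the larger value of $\varphi$, so we would have

$$\int\varphi\rho\,d\omega>\mathbb E\max\big(\varphi(\vec\lambda_1),\varphi(\vec\lambda_2)\big).$$

But (3), applied to the sets $\{\varphi\le y\}$, says that this maximum stochastically dominates $\varphi(\vec\lambda)$ with $\vec\lambda\sim\rho$. This is a contradiction. ∎

## Appendix B: The density (2) is necessary

Fix $\vec a$ and $A$ in an exact hemisphere protocol. Let $\mu(S)$ be the probability that Alice outputs $A$ and $\vec\lambda_c\in S$. By (1), $\mu$ has mass $|\vec u_A|$, and

$$\int\operatorname{sgn}(\vec b\cdot\vec\lambda)\,d\mu=\vec u_A\cdot\vec b\quad\text{for almost every }\vec b .$$

By the Funk–Hecke formula, this transform multiplies spherical harmonics of odd degree $l$ by a fixed nonzero multiple of $\int_0^1P_l(x)\,dx$, where $P_l$ is the Legendre polynomial. That integral is nonzero for every odd $l$. The transform therefore determines the odd part of $\mu$. Comparison with the Kochen–Specker identities gives

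$$\mu(S)-\mu(-S)=\int_S2\,\vec u_A\cdot\vec\lambda\,d\omega .$$

Since $\mu\ge0$, we get $\mu\ge2(\vec u_A\cdot\vec\lambda)_+\,\omega$. The two measures have the same mass, so they are equal. Summing over $A$ gives (2). ∎

## Appendix C: Intersection of two bands

Let $\vec\lambda,\vec\lambda'$ be unit vectors, let $0<x,y\le1/20$, and let $\vec n$ be uniform on the sphere. We show that

$$\Pr\big(|\vec n\cdot\vec\lambda|\le x,\ |\vec n\cdot\vec\lambda'|\le y\big)\ge\tfrac2\pi xy .$$

By symmetry, assume $x\le y$. Project $\vec n$ onto a plane in which $\vec\lambda=(1,0)$ and $\vec\lambda'=(\cos\theta,\sin\theta)$. The projection $(X,Y)$ has density at least $1/2\pi$ on the unit disc.

For each $|X|\le x$, the values of $Y$ with $|X\cos\theta+Y\sin\theta|\le y$ form an interval that contains $0$ and has length at least $2y$. Its part in $[-2y,2y]$ thus has length at least $2y$. These parts make up a region of area at least $4xy$ inside the disc. ∎
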